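\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\F}{{\bf F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Or}{{\rm O}}

\title{The Largest Simple Groups of Miyamoto Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Monster and the Baby Monster each have a class of involutions in natural
bijection with Ising vectors of a positive definite vertex operator algebra
without vectors of weight one. We prove that only finitely many finite simple
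groups have this property, and that these two are the largest. The same holds
for finite simple groups with a Majorana representation.
\end{abstract}

\section{Introduction}

An {\it Ising vector\/} of a vertex operator algebra is a vector $e$ of weight~$2$
which generates the simple Virasoro vertex operator algebra of central charge
$\frac12$ and is its Virasoro element. Miyamoto~\cite{Mi} attached to $e$ an
automorphism $\tau_e$ with $\tau_e^2=1$. For the Moonshine module~\cite{FLM}, the map
$e\mapsto\tau_e$ is a bijection onto the class $2A$ of the Monster. For the even part of
the shorter Moonshine module, it is a bijection onto the class $2B$ of the Baby Monster.
Proofs of both facts are given by H\"ohn~\cite{Ho}, who uses the second one to determine
the symmetries of the shorter Moonshine module and proposes to define the Baby Monster
in this way.

How exceptional are the two groups from this point of view? We answer this
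without fixing the central charge or assuming rationality.

\begin{thm}\label{main}
Let $V$ be a real vertex operator algebra of CFT type with $V_1=0$ and a positive
definite invariant bilinear form. Let $G\leq\Aut(V)$ be a finite simple group, and
suppose that $e\mapsto\tau_e$ maps some $G$-orbit of Ising vectors bijectively onto a
conjugacy class of involutions of $G$. If $|G|>4\cdot10^{33}$, then $G$ is the Monster
or the Baby Monster.

The same conclusion holds for every finite simple group of order greater than
$4\cdot10^{33}$ which has a Majorana representation.
\end{thm}

The Baby Monster has order about $4.15\cdot10^{33}$, and both groups do occur. Thus
only finitely many finite simple groups arise from Ising vectors in this manner. The
Monster is the largest of them and the Baby Monster is the second largest.

Sakuma~\cite{Sa} proved that a product of two Miyamoto involutions has order at
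most~$6$. This condition alone is satisfied in infinitely many simple groups, for example
by the transvections of the linear, unitary and symplectic groups over $\F_2$ and $\F_4$.
Ivanov~\cite{Iv} introduced Majorana representations as an axiomatic framework for the
question. They have since been studied for many individual groups and
families, see for example~\cite{IPSS,De,FIM}; further bijections for the Fischer groups
are given in~\cite{LY}. The closest earlier general result that we know is due to
Matsuo~\cite{Ma}. He classified the $3$-transposition groups generated by Miyamoto's
involutions of the other kind, which belong to Ising vectors with $\tau_e=1$.
The idea of bounding a group by the positivity of a Gram matrix of axes is used
in~\cite{Ma} and~\cite{FIM}, and we use it too.

\smallskip

The remainder of this introduction isolates the properties of the Gram matrix that we need
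and states the result in these terms. The proof, in Section~2, has two steps.
The first step shows that positivity forbids a short list of configurations of involutions.
The second shows that, in a large simple group of Lie type, every class of involutions
with products of order at most $6$ contains one of them. We use the classification of
the finite simple groups.

\bigskip

A {\it Majorana representation\/} of a finite simple group $G$ consists of a faithful
action of $G$ on a Majorana algebra and an equivariant map $t\mapsto a_t$ from a nonempty normal
set of involutions of $G$ to the Majorana axes, such that $t$ is the involution
$\tau(a_t)$ attached to $a_t$ (\cite{Iv}, Ch.~8). We may restrict this map to a single
conjugacy class~$T$. The algebra carries a positive definite invariant inner product for
which the axes have length~$1$. In the first situation of Theorem~\ref{main}, the algebra
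$V_2$ gives such a representation: the axes are the idempotents $e/2$, and the bilinear
form is multiplied by~$16$.

We need the following part of the Norton--Sakuma theorem~\cite{Sa,IPSS}. Let $a_0\neq a_1$
be axes and put $a_{i+1}=\tau(a_i)a_{i-1}$. Then the sequence $(a_i)$ takes $N\leq 6$ distinct
values, and $256\,(a_0,a_1)$ is one of the numbers in Table~\ref{sakuma}. If $N=6$,
then $(a_0,a_3)=\frac18$.

\begin{table}[ht]
\caption{Inner products of two axes}\label{sakuma}
$$\begin{array}{l|ccccc}
N & 2 & 3 & 4 & 5 & 6\\ \hline
256\,(a_0,a_1) & 0\hbox{ or }32 & 4\hbox{ or }13 & 4\hbox{ or }8 & 6 & 5
\end{array}$$
\end{table}

For $a_0=a_s$ and $a_1=a_t$, the number $N$ is the order $|st|$ of $st$, because
$t\mapsto a_t$ is injective and equivariant. Moreover, $a_3$ is the axis of
$tstst=s(st)^3$. Hence $K(s,t)=256\,(a_s,a_t)$ is an {\it axial kernel\/} on $T$, by which we
mean a real function on $T\times T$ with these three properties:
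\begin{itemize}
\item[(K1)] $K$ is symmetric, positive semidefinite and invariant under conjugation,
and $K(t,t)=256$.
\item[(K2)] If $s\neq t$, then $|st|\leq6$, and $K(s,t)$ is one of the values listed in
Table~\ref{sakuma} for $N=|st|$.
\item[(K3)] If $|st|=6$, then $K(s,s(st)^3)=32$.
\end{itemize}
Theorem~\ref{main} is a consequence of the following more precise statement.

\begin{thm}\label{kernel}
Let $G$ be a finite nonabelian simple group with an axial kernel on a conjugacy class of
involutions. Then $G$ is a sporadic group, an alternating group of degree at most~$18$,
or a group of Lie type over $\F_q$ with $q\in\{2,3,4,5,7,9,11\}$ and
$|G|\leq4\cdot10^{33}$.
\end{thm}

{\it Remarks:\/} The bound on $q$ is attained, as $\PSL_2(11)$ has a Majorana
representation~\cite{De}. Simplicity matters: the values $0$ for $N=2$ and $4$ for $N=3$
define an axial kernel on the transpositions of every symmetric group.

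We do not decide which of the finitely many remaining groups occur. Also, the theorems
characterize the groups and not the vertex operator algebras. They leave open the uniqueness
conjecture of~\cite{FLM} for the Moonshine module, which is discussed in~\cite{CC}.

\section{Proof of Theorem}

For the first step, let $T$ be a class of involutions of a finite simple group $G$, and
let $K$ be an axial kernel on $T$. By (K2), $K$ is nonnegative. It lies between $4$ and
$13$ on noncommuting pairs, and equals $0$ or $32$ on distinct commuting pairs.

For nonempty $Y$, $Z\subset T$, let $m(Y,Z)$ be the mean of $K$ on $Y\times Z$, and put
$m(Y)=m(Y,Y)$. We call a nonempty set $Y$ of involutions {\it large\/} if each of its
elements fails to commute with at least $12$ elements of $Y$.

\begin{lem}\label{bary}
{\rm (a)} Let $D\subset T$ be an orbit of a subgroup of $G$. Suppose that an element of
$D$ commutes with a proportion at most $p$ of the elements of $D$. Then $m(Y)\geq4(1-p)$ for
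every nonempty $Y\subset D$.

{\rm (b)} If $Y$, $Z\subset T$ are large, then $K$ is not identically $32$ on $Y\times Z$.
\end{lem}
\Pf By (K1), $K$ is a Gram matrix, and $m(Y,Z)$ is the inner product of the barycentres
of $Y$ and $Z$. Therefore
$$m(Y,Z)^2\leq m(Y)\,m(Z).$$
In (a), transitivity gives $m(Y,D)=m(D)>0$, so that $m(Y)\geq m(D)\geq4(1-p)$.

In (b), suppose that $s\in Y$ commutes with $k$ other elements of $Y$ and fails to commute
with $l\geq12$ of them. The mean of $K(s,\,\cdot\,)$ on $Y$ is at most
$$\frac{256+32k+13l}{1+k+l}<32 .$$
Hence $m(Y)<32$. Likewise $m(Z)<32$, and so $m(Y,Z)<32$. \eop

{\it Remark:\/} For the set $D$ of all Ising vectors of the Moonshine module, the barycentre is a
multiple of the Virasoro element and $128/m(D)=24$ is the central charge. The inequality
$m(Y)\geq m(D)$ then extends the bound of $48$ for mutually orthogonal Ising vectors that is
used in~\cite{Ho}. Part~(a) says that this ``central charge'' is bounded as soon as a
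fixed proportion of the pairs do not commute.

\medskip

Recall that a {\it Siegel transformation\/} of an orthogonal space in characteristic~$2$,
with bilinear form $B$, is a map $z\mapsto z+B(z,u)v+B(z,v)u$, where $u$ and $v$ are a basis of
a totally singular subspace. We call this subspace its {\it line.}

\begin{table}[ht]
\caption{Forbidden classes in characteristic $2$}\label{forbidden}
{\small
$$\begin{array}{ll|l|rrc|c}
H & D & L & |Y| & k & (256+32k)/|Y| & p\\ \hline
\Sp_{16}(2) & \hbox{transvections} & \Sp_6(2) & 255 & 0 & <1.1 & 1/2\\
\SU_{10}(2) & \hbox{transvections} & \SU_4(2) & 341 & 0 & <0.8 & 1/2\\
\Sp_8(4) & \hbox{transvections} & \SL_2(4) & 255 & 2 & <1.3 & 1/2\\
\SL_{11}(2) & \hbox{transvections} & \SL_3(2) & 1953 & 92 & <1.7 & 1/2\\
\Omega_{14}^+(2) & \hbox{Siegel} & \SL_3(2) & 2667 & 186 & <2.4 & 1/10\\
\Omega_{10}^+(4) & \hbox{Siegel} & \SL_2(4) & 17391 & 1262 & <2.4 & 1/10\\
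E_7(2) & \hbox{root involutions} & \SU_4(2) & 85 & 0 & <3.1 & 1/10
\end{array}$$}
\end{table}

\begin{prop}\label{chartwo}
There is no subgroup $H\leq G$ from Table~\ref{forbidden} whose class $D$ is contained in $T$.
\end{prop}
\Pf Suppose there is one. In the last row, fix a subgroup $\SU_8(2)$ of maximal rank in $E_7(2)$
(see~\cite{LSS}); its transvections are root involutions. We call a commuting pair in $D$
{\it generic\/} in the following cases:
\begin{itemize}
\item in the symplectic and unitary groups, including this $\SU_8(2)$, if it consists of
transvections with distinct centres;
\item in $\SL_{11}(2)$, if the centres are distinct and the fixed hyperplanes are distinct;
\item in the orthogonal groups, if the two lines are orthogonal and intersect trivially.
\end{itemize}
In each case the generic pairs form a single orbit. This is clear for $\SL_{11}(2)$ and follows
from Witt's theorem otherwise. For the orthogonal groups, note that the two lines span a totally
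singular $4$-space which is not maximal, and that its stabilizer in $H$ induces $\GL_4(q)$ on it.
Thus $K$ has a constant value, $0$ or $32$, on the generic pairs.

The group $H$ contains a block diagonal subgroup $L\times L$, with $L$ as in the table. For
the orthogonal groups we take it in the Levi subgroup $\GL_7(2)$ resp.~$\GL_5(4)$. The transvections of
the two factors lie in $D$, and any two from different factors form a generic pair.
A transvection of $\Sp_6(2)$, $\SU_4(2)$, $\SL_2(4)$, $\SL_3(2)$ fails to commute with
$32$, $32$, $12$, $16$ transvections, respectively. By Lemma~\ref{bary}\,(b), $K$
vanishes on the generic pairs.

We now choose a set $Y\subset D$ of mutually commuting elements. In the symplectic and unitary
groups, including $\SU_8(2)$, take the transvections with centre in a fixed maximal totally
isotropic subspace. In $\SL_{11}(2)$, fix a $5$-space and take the transvections whose centre
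lies in it and whose hyperplane contains it. In the orthogonal groups, take the Siegel
transformations with line in a fixed maximal totally singular subspace. An element of $Y$ forms a
non-generic pair with exactly $k$ other elements of $Y$. Indeed:
\begin{itemize}
\item For $\Sp_8(4)$, each centre belongs to three transvections, so $k=2$.
\item For $\SL_{11}(2)$, one has $|Y|=31\cdot63$ and $k=30+62$.
\item The space $\F_2^7$ has $2667$ lines, and each meets $3\cdot62$ others.
\item The space $\F_4^5$ has $5797$ lines, and each meets $5\cdot84$ others. A line belongs to
three Siegel transformations, so $|Y|=3\cdot5797$ and $k=3\cdot421-1$.
\end{itemize}
It follows that $m(Y)\leq(256+32k)/|Y|$.

It remains to check the last column. Transvections commute only if the centre of each lies in the
hyperplane of the other. In the first four rows this holds for fewer than half of the pairs;
for $\SU_{10}(2)$ it fails for $2^{17}$ of the $174933$ transvections.
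If Siegel transformations $1+x$ and $1+x'$ commute, then the image of $xx'$ lies in both
lines, so the lines meet or are orthogonal. A given line stands in one of these relations to
$385675$ of the $5720715$ totally singular lines for $\Omega_{14}^+(2)$, and to $484581$ of the $96838885$
totally singular lines for $\Omega_{10}^+(4)$. Finally, the centralizer of a root involution of $E_7(2)$
has five orbits on the root involutions, of lengths
$$1,\quad 151470,\quad 93494016,\quad 2^{17}\cdot75735,\quad 2^{33}$$
(these are given by the Bruhat decomposition, cf.~\cite{BCN}, Ch.~10). The last two orbits consist of
elements which do not commute with it.

In every row we obtain $m(Y)<4(1-p)$, contrary to Lemma~\ref{bary}\,(a). \eop

The next two configurations are excluded by (K3). A {\it reflection\/} in odd characteristic
is an involution whose $(-1)$-eigenspace has dimension~$1$.

\begin{prop}\label{six}
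Neither of the following situations occurs.

{\rm (a)} A group containing $G$ contains involutions $r$, $r'$ with $|rr'|=3$ and disjoint large
sets of involutions $D_1$, $D_2$, such that the three sets $\{r,r'\}$, $D_1$, $D_2$ centralize
each other and $rD_1\cup rD_2\cup r'D_2\subset T$.

{\rm (b)} $G$ is a classical group over $\F_3$, and $T$ contains the projective images of all reflections
of a subgroup $\GL_6(3)$ of a Levi subgroup of the corresponding general linear, symplectic or
orthogonal group.
\end{prop}
\Pf (a) For $d_i\in D_i$, put $s=rd_1$ and $t=r'd_2$. Then $st=(rr')(d_1d_2)$ has order~$6$, and
$s(st)^3=rd_2$. By (K3), $K=32$ on $rD_1\times rD_2$. Both sets are large, which
contradicts Lemma~\ref{bary}\,(b).

(b) A product of two of these reflections has the eigenvalue~$1$, so passing to the projective
group does not change its order. Let $D_1$ and $D_2$ be the sets of reflections in the two factors of
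$\GL_3(3)\times\GL_3(3)$. They are large, since each of the $117$ reflections of $\GL_3(3)$
commutes with only $12$ others. Let $s\in D_1$ and $s'\in D_2$. In a suitable basis they act
as ${\rm diag}(-1,1)$ and ${\rm diag}(1,-1)$ on a plane and trivially on a complement.
The reflection $t=\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$ of this plane
satisfies $|st|=6$ and $s(st)^3=s'$. Hence $K=32$ on $D_1\times D_2$, again a contradiction.
\eop

For reflections preserving a form we use a spectral estimate. The bound on character sums in
its proof is the standard one known as Lindsey's lemma.

\begin{prop}\label{reflections}
Let $q$ be odd, and let $G$ be a simple orthogonal or unitary group over $\F_q$ with natural
module $W$ of dimension $n\geq6$. Suppose that $T$ consists of projective images of reflections.
Then $q^{n/2-2}<70$ in the orthogonal case, and $q^{n-3}<70$ in the unitary case.
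\end{prop}
\Pf Let $B$ be the form on $W$, and let $Q$ be the order of the field of scalars, so $Q=q$
resp.~$Q=q^2$. After scaling $B$, the elements of $T$ are the images of the reflections in the
vectors of $Y=\{v\in W\mid B(v,v)=1\}$. We regard $K$ as a function on $Y\times Y$ and write
${\bf E}$ for the mean over $Y\times Y$. One has $|Y|\geq q^{n-1}-q^{n/2}$
resp.~$|Y|\geq q^{2n-1}-q^{n-1}$. If the assertion fails, it follows that
$$\varepsilon:=Q^{n/2}/|Y|<1/(69\,Q).$$

Let $\psi$ be a nontrivial additive character of $\F_Q$, and put
$$P(v,w)=\sum_{c\neq0}\psi(cB(v,w))\qquad(v,w\in Y).$$
This equals $Q-1$ if $B(v,w)=0$, and $-1$ otherwise. Each summand is a submatrix of the character
table of the additive group of $W$. So the operator norm of $P$ is at most $(Q-1)Q^{n/2}$.
As $K$ is the Gram matrix of vectors of squared length $256$, we get
\begin{equation}\label{mixing}
|{\bf E}\,P|\leq(Q-1)\,\varepsilon,\qquad |{\bf E}\,PK|\leq256\,(Q-1)\,\varepsilon .
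\end{equation}
Here $PK$ is the pointwise product. Let $p$ be the proportion of orthogonal pairs. Then
${\bf E}\,P=Qp-1$, so $|p-1/Q|<\varepsilon$. In particular, $68\,\varepsilon<p<\frac12$.

By Witt's theorem the orthogonal pairs of reflections form one $G$-orbit, so $K$ has a constant
value $\kappa_0\in\{0,32\}$ on them. Let $\kappa$ be the mean of $K$ on the non-orthogonal
pairs. Reflections in non-orthogonal vectors do not commute unless the vectors are
proportional, and the proportional pairs make up a fraction less than $2Q/|Y|<1/256$ of
the non-orthogonal pairs. Hence $4\leq\kappa\leq14$ and $|\kappa_0-\kappa|\geq4$.
By the choice of $\kappa$,
$${\bf E}\,P(K-\kappa)=(Q-1)\,p\,(\kappa_0-\kappa).$$
Together with~(\ref{mixing}) this gives $4p\leq270\,\varepsilon$, contrary to
$p>68\,\varepsilon$. \eop

\bigskip

We turn to the second step, which is purely group theoretic. We call a class of involutions
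a class of {\it $6$-transpositions\/} if all products of two of its elements have order at most~$6$.
We often use that an element $x$ of odd order which is inverted by an involution $t$ is the
product of two conjugates of $t$ under $\langle x\rangle$.

For the standard facts on groups of Lie type see~\cite{GLS}. Such a group over $\F_q$ has order
less than $q^d$, where $d$ is the dimension of the algebraic group. The numbers $2^{111}$,
$3^{70}$, $4^{55}$, $5^{48}$ and $11^{32}$ are all smaller than $4\cdot10^{33}$. So the groups with
$q\leq11$ and order greater than $4\cdot10^{33}$ are among those in Table~\ref{large}, where $n$
denotes the dimension of the natural module.

\begin{table}[ht]
\caption{Large groups of Lie type over small fields}\label{large}
$$\begin{array}{c|ccc|l}
q & \hbox{linear, unitary} & \hbox{symplectic} & \hbox{orthogonal} & \hbox{exceptional}\\ \hline
2 & n\geq11 & n\geq16 & n\geq16 & E_7,\ E_8\\
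3 & n\geq9 & n\geq12 & n\geq13 & E_6,\ {}^2E_6,\ E_7,\ E_8\\
4 & n\geq8 & n\geq12 & n\geq12 & E_6,\ {}^2E_6,\ E_7,\ E_8\\
5 & n\geq8 & n\geq10 & n\geq11 & F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8\\
7,\ldots,11 & n\geq6 & n\geq8 & n\geq9 & F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8
\end{array}$$
\end{table}

\begin{prop}\label{even}
Let $T$ be a class of $6$-transpositions in a simple group $G$ of Lie type over $\F_q$, with $q$
even. Then $q\leq4$. If $|G|>4\cdot10^{33}$, then $T$ contains one of the classes of
Table~\ref{forbidden}, or we are in the situation of Proposition~\ref{six}\,{\rm (a)}.
\end{prop}
\Pf Let $t\in T$. As a $2$-element, $t$ fixes a chamber of the building of $G$. The building is
connected and $t$ acts nontrivially, so $t$ fixes some panel and permutes its chambers
nontrivially. If $q\geq8$, then $t$ induces on these chambers an involution of a group
$\PSL_2(q^a)$, $\PSU_3(q)$ or ${\rm Sz}(q)$. Such a group has one class of involutions and
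contains a dihedral group of order $2(q-1)$. Hence some product of two elements of $T$ has order
divisible by $q-1\geq7$. This proves $q\leq4$.

Now let $G$ be as in Table~\ref{large}. For an involution $u$ of a matrix group, let $\nu(u)$ be the
rank of $u-1$. We first show:
\begin{itemize}
\item[$(*)$] In $\PSL_m(q)$ with $m\geq5$ and $q\in\{2,4\}$, the involutions with $\nu\geq2$ are
not $6$-transpositions.
\end{itemize}
An involution with $\nu\geq j$ has a direct summand which interchanges two $j$-spaces. It therefore
inverts ${\rm diag}(h,h^{-1},1,\ldots,1)$ for all $h\in\GL_j(q)$. This gives an inverted element of
order $15$ if $q=4$ and $\nu\geq2$, and one of order $7$ if $q=2$ and $\nu\geq3$. For $q=\nu=2$,
consider the ring $\F_2[x]/(x-1)^5$. Let $\rho$ be multiplication by $x$, which has order~$8$, and
let $u$ be the automorphism $x\mapsto x^{-1}$. Then $u$ and $u\rho$ are involutions of a
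$5$-space, so both have $\nu\leq2$. As $\rho-1$ has rank $4$, both have $\nu=2$. This proves~$(*)$.

\smallskip

{\it Classical groups.} We use the classification of involutions by Aschbacher and
Seitz~\cite{AS}, and put $\nu=\nu(t)$. In the linear and unitary groups, the class of $t$ is determined
by~$\nu$. In the symplectic and orthogonal groups, $t$ is of type $a_\nu$ if $B(v,tv)=0$ for all $v$, and
of type $b_\nu$ or $c_\nu$ otherwise. The type determines the class, except that $a_{n/2}$ splits
in $\Omega_n^+(q)$ into two classes which are fused in $\Or^+_n(q)$. In the simple orthogonal
groups, $\nu$ is even.

If $G$ is linear, then $\nu=1$ by $(*)$. An involution of type $a_\nu$ is an involution of rank
$\nu/2$ in a Levi subgroup $\GL_m(q)$, where $m\geq5$ is the Witt index. By~$(*)$, only $a_2$ can
occur. This is the class of the Siegel transformations, also when $G$ is symplectic and we regard
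$\Omega_n^+(q)$ as a subgroup.

In all other cases, $t$ is an orthogonal sum of $\nu$ transvections. By the classification just
quoted, we can prescribe an orthogonal summand of $t$ as follows.
\begin{itemize}
\item If $q=4$ and $\nu\geq2$, we take an involution of
$\SL_2(16)=\Omega_4^-(4)\leq\Sp_4(4)\leq\SU_4(4)$. It has type $c_2$ and inverts an element of
order~$17$.
\item If $q=2$ and $\nu\geq3$, we take $(12)(34)(56)$ in
$S_8=\Or_6^+(2)\leq\Sp_6(2)\leq\SU_6(2)$. It has type $b_3$ and inverts an element of order~$7$.
\end{itemize}
Both cases are therefore impossible, and three possibilities remain.

If $T$ consists of transvections, it contains those of $\SL_{11}(2)$, $\SU_{10}(2)$ or
$\Sp_{16}(2)$ for $q=2$, and those of $\Sp_8(4)$ for $q=4$. If $T$ consists of Siegel
transformations, it contains those of $\Omega_{14}^+(2)$ resp.~$\Omega_{10}^+(4)$.

Otherwise $q=2$, and $T$ contains all products of two transvections which act on mutually orthogonal
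nondegenerate subspaces. Choose mutually orthogonal nondegenerate subspaces $W_0$, $W_1$, $W_2$
with dimensions $2$, $4$, $4$ in the unitary case and $2$, $6$, $6$ in the other cases. In the
orthogonal case take $W_0$ anisotropic. The transvections on $W_0$ generate a group $S_3$; let $r$,
$r'$ be two of them. Let $D_i$ be the set of transvections on $W_i$ for $i=1$, $2$. In $\SU_4(2)$, $\Sp_6(2)$,
$\Or_6^+(2)$, $\Or_6^-(2)$, a transvection fails to commute with $32$, $32$, $12$, $20$ others,
respectively. So the $D_i$ are large, and we are in the situation of Proposition~\ref{six}\,(a).

\smallskip

{\it Exceptional groups.} The groups $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ have $3$, $3$, $5$,
$4$ classes of involutions. Each is represented by a product of root elements $x_\alpha(1)$ over a
set $J$ of mutually non-adjacent nodes of the diagram $E_n$; for ${}^2E_6(q)$, the set $J$ is invariant
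under the diagram symmetry (\cite{AS,LS}).

Suppose that $|J|\geq2$. In the untwisted groups, any two nodes lie on a path with at least four nodes.
In the Levi quotient of the corresponding parabolic subgroup, $t$ induces an involution of
$\PSL_m(q)$ with $m\geq5$ and $\nu\geq2$. This contradicts~$(*)$. In ${}^2E_6(4)$, the set $J$ can be taken
to contain the two nodes interchanged by the symmetry at the ends of the diagram. Then $t$ induces an
involution of a Levi quotient $\PSL_2(16)$, which inverts an element of order~$17$.

Hence $T$ is the class of long root involutions. For $q=2$, it contains those of $E_7(2)$. For $q=4$,
it contains the transvections of $\Sp_8(4)\leq F_4(4)\leq G$. \eop

In odd characteristic we use tori which are inverted by an involution. Let $\bar G$ be a simple
adjoint algebraic group with a Frobenius map $F$ over $\F_q$, and let $t\in\bar G^F$ be an
involution. The maximal tori $A$ among those inverted by $t$ are nontrivial and are conjugate under the
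connected centralizer $C$ of $t$. The group $N_C(A)/C_C(A)$ is the Weyl group of the restricted root
system of $t$, and this system is the same as in characteristic zero (\cite{Vu,Ri,Sp}).

By the Lang--Steinberg theorem applied to $C$, we can choose $A$ to be $F$-stable. Then $F$ acts on its
cocharacter lattice as $q\varphi$, where $\varphi$ is an automorphism of the restricted root system, and
$A^F$ is isomorphic to the cokernel of $q\varphi-1$. By the same theorem, a suitable change of $A$ replaces
$\varphi$ by any prescribed element of its coset modulo the Weyl group.

\begin{prop}\label{odd}
Let $T$ be a class of $6$-transpositions in a simple group $G$ of Lie type over $\F_q$, with $q$ odd.
Then $q\leq11$. If $|G|>4\cdot10^{33}$, then $G$ is unitary or orthogonal and $T$ consists of images of
reflections, or we are in one of the situations of Proposition~\ref{six}.
\end{prop}
\Pf A Ree group ${}^2G_2(q)$ has one class of involutions and contains $\PSL_2(q)$ with $q\geq27$, so
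it has no $6$-transpositions. In the other cases, $G$ is the derived group of a group $\bar G^F$ as above.
Let $t\in T$. Since $t$ is semisimple, $T$ is also its class in $\bar G^F$. Thus
$x^2=t\cdot x^{-1}tx$ has order at most $6$ for all $x\in A^F$.

As $t$ is inner, its restricted root system has one of the types $B_r$, $C_r$, $BC_r$, $D_r$ ($r\geq4$),
$G_2$, $F_4$, $E_7$, $E_8$. Suppose that the type is $G_2$ or that the rank is at least~$3$. Then we can
arrange that $\varphi$ has an eigenvalue of order~$3$. This is clear for $G_2$. In the other cases, the
diagram symmetry in the coset of $\varphi$ either has order $3$ itself, or fixes a subdiagram $A_2$
pointwise and can be multiplied by a Coxeter element of this subdiagram. Then $q^2+q+1$ divides $|A^F|$.
This number has a prime divisor at least~$7$, a contradiction.

In the remaining cases of rank~$2$, we can take $\varphi$ to be a rotation of order~$4$. Then
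$A^F\cong{\bf Z}[i]/(qi-1)$ is cyclic of order $q^2+1$, and so $q=3$. In rank~$1$, we can take
$\varphi=-1$. Then $A^F$ is cyclic of order $q+1$, and so $q\leq11$.

Now let $G$ be as in Table~\ref{large}. By the classification of restricted root systems, $t$ is one of the
following. In rank~$1$, it is the image of a reflection in a linear, unitary or orthogonal group, or of a
symplectic involution with $(-1)$-eigenspace of dimension~$2$, or it is the involution of $F_4(q)$ with
centralizer of type~$B_4$. In rank~$2$, where $q=3$, it is the image of an involution with
$(-1)$-eigenspace of dimension $2$ in a linear, unitary or orthogonal group, or of dimension $4$ in a
symplectic group, or it is the involution of $E_6(3)$ or ${}^2E_6(3)$ with centralizer of type~$D_5T_1$.

\smallskip

{\it Rank~$1$.} There is nothing to prove if $G$ is unitary or orthogonal. The symplectic involution is a
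reflection in the Levi subgroup $\GL_{n/2}(q)$. So, for $q=3$, the linear and symplectic groups give the
situation of Proposition~\ref{six}\,(b).

Let $q\geq5$. If $f=x^2-ax+1$, then multiplication by $x$ on $\F_q[x]/(f)$ is a product of two
reflections, one of them being $x\mapsto x^{-1}$. For $q=5$, $7$, $11$ and $f=(x+1)^2$, this product has
order $2q$. For $q=9$ we can choose $f$ so that it has order~$10$. This excludes the linear and symplectic
groups. The involution of $F_4(q)$ is $h_\alpha(-1)$ for a short root~$\alpha$. It is the negative of a
reflection in the subgroup $\SL_3(q)$ generated by the short simple root groups and their opposites, so it
is excluded as well.

\smallskip

{\it Rank~$2$.} The groups $\GL_2(3)$ and $\GU_2(3)$ contain elements $h$ of order~$8$. The matrix
${\rm diag}(h,h^{-1},1,\ldots,1)$ is the product of two involutions which interchange two $2$-spaces and
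have $(-1)$-eigenspaces of dimension~$2$. This excludes the linear and unitary groups, and also the
symplectic groups by means of the Levi subgroup $\GL_{n/2}(3)$. The groups $E_6(3)$ and ${}^2E_6(3)$ have a
subgroup $\SL_6(3)$ resp.~$\SU_6(3)$ which is the derived group of a Levi subgroup. In it, the element
${\rm diag}(1,1,-1,-1,-1,-1)$ is conjugate to $t$, since its centralizer in $E_6$ has dimension~$46$.
It is the negative of an involution of the kind just considered, so these groups are excluded too.

Finally, let $G$ be orthogonal, so that $n\geq13$. If the $(-1)$-eigenplane of $t$ is hyperbolic, then $t$
is a reflection in a Levi subgroup $\GL_m(3)$ with $m\geq6$, and we are in the situation of
Proposition~\ref{six}\,(b). Otherwise this plane has an orthonormal basis, and $T$ consists of the images
of the products of the reflections in two orthonormal vectors. Choose independent vectors $v$, $v'$ with
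$B(v,v)=B(v',v')=B(v,v')=1$. Their reflections $r$, $r'$ satisfy $|rr'|=3$, and they lie in a
nondegenerate $3$-space $W_0$. Choose mutually orthogonal nondegenerate $5$-spaces $W_1$, $W_2$ in
$W_0^\perp$, and let $D_i$ be the set of reflections in the vectors of norm~$1$ of $W_i$. This set has $36$ or
$45$ elements, and each fails to commute with $20$ resp.~$32$ others. So we are in the situation of
Proposition~\ref{six}\,(a). \eop

\medskip

We can now prove Theorem~\ref{kernel}. By (K2), the class $T$ consists of $6$-transpositions.

Let $G=A_n$ with $n\geq19$, and let $t\in T$ move more than four points. If $t$ has a fixed point, it
inverts a $7$-cycle. If not, it inverts a product of two disjoint $7$-cycles. Hence $T$ must be the class of
$(12)(34)$. Take $r=(12)$ and $r'=(13)$, and let $D_1$, $D_2$ be the transpositions on two disjoint sets of
$8$ further points. Each transposition of $S_8$ fails to commute with $12$ others, so this contradicts
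Proposition~\ref{six}\,(a).

Let $G$ be of Lie type over $\F_q$. By Propositions~\ref{even} and~\ref{odd}, $q$ is one of the numbers
in the theorem. Suppose that $|G|>4\cdot10^{33}$. By the same propositions together with
Propositions~\ref{chartwo} and~\ref{six}, $q$ is odd, $G$ is unitary or orthogonal, and $T$ consists of
images of reflections. But Table~\ref{large} gives $q^{n-3}\geq7^3$ in the unitary case and
$q^{n/2-2}\geq7^{5/2}>129$ in the orthogonal case. This contradicts Proposition~\ref{reflections}.
Theorem~\ref{kernel} follows from the classification of the finite simple groups.

The group $A_{18}$ has order less than $4\cdot10^{33}$, and the only sporadic groups of larger order than
$4\cdot10^{33}$ are the Baby Monster and the Monster. This proves Theorem~\ref{main}. \eop

\end{document}
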